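# Charge-to-Mass Ratio and Uniqueness of Black Holes in Einstein-Weyl-Maxwell Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has found two branches of static, spherically symmetric charged black holes in Einstein-Weyl-Maxwell theory. One resembles the Reissner-Nordström (RN) black hole and has $|Q|/M<1$ near extremality. We prove results that hold for every charge and every positive Weyl-squared coupling $\alpha$. The quantity $\Delta=1/(4\pi T)-Q/\Phi$, where $\Phi$ is the electric potential, never vanishes for a charged black hole. Its sign separates the two branches, and $(Q,\Delta)$ determines the solution uniquely. On the RN-like branch we obtain a two-sided mass formula at all temperatures, which implies $M^2>Q^2+\alpha/3$. In the extremal limit it gives $0.763\,\alpha<M^2-Q^2\le 0.8\,\alpha$, fixing the mass to within $2.4\%$ even where perturbation theory fails. In particular, an extremal black hole of any charge is too light to split into RN-like black holes.

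## 1 Introduction

General relativity describes black holes very well, but it is not renormalizable. Curvature-squared terms cure this at the price of a massive ghost [1], and they also enlarge the space of black holes. Lü, Perkins, Pope and Stelle found numerically a non-Schwarzschild branch in Einstein-Weyl gravity, which crosses the Schwarzschild branch [2,3]. Goldstein and Jejjala recently gave a computer-assisted existence proof for a neutral solution of this kind, leaving uniqueness open [4].

Charged solutions were constructed numerically in [5,6]. Pravda, Pravdová and Turner studied them by series methods and found up to two for a given charge and horizon radius [7]. Li and Liu [8] then observed that charge splits the neutral crossing into two disconnected branches, which they called RN-like and non-RN. For the values they sampled, the RN-like branch approaches RN at large charge and has $|Q|/M<1$ near extremality. The analytic results on this ratio that we know of are expansions in $\alpha/Q^2$ [9,10]. Three questions remain:

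(i) Are the branches disconnected for every charge, and can further branches split off from them?

(ii) In what sense, and how fast, does the RN-like branch approach RN?

(iii) What is the charge-to-mass ratio when $\alpha/Q^2$ is not small?

We answer them by comparing solutions through the reduced action. Our theorems constrain every solution. We do not prove existence, for which we refer to the numerical constructions above. The existence of an exactly extremal solution was left open in [7], so we prove the mass formula at all temperatures and treat the extremal limit as a special case.

The paper is organized as follows. Section 2 sets up the theory and derives the basic identities. Section 3 classifies the black holes, and Section 4 compares them with RN. Section 5 treats the charge-to-mass ratio. We conclude in Section 6.

## 2 Einstein-Weyl-Maxwell theory

### 2.1 Field equations

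The action is
$$I=\frac1{16\pi}\int d^4x\sqrt{-g}\left(R-\alpha C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}-F_{\mu\nu}F^{\mu\nu}\right),\qquad \alpha>0 .$$
For the metric $ds^2=-h\,dt^2+dr^2/f+r^2d\Omega_2^2$, with horizon at $r_0$ and $h\to1$ at infinity, the electric field is $Q\sqrt{h/f}/r^2$. Let $\Phi$ be the potential difference between the horizon and infinity, and define
$$\frac1c=\int_{r_0}^\infty\sqrt{\frac hf}\,\frac{dr}{r^2}=\frac{\Phi}{Q},\qquad y=c\int_r^\infty\sqrt{\frac hf}\,\frac{dr}{r^2}.$$
Infinity is at $y=0$ and the horizon is at $y=1$. The metric takes the conformal-to-Kundt form of [11],
$$ds^2=\omega(y)^2\left[-H(y)\,dt^2+c^2\left(\frac{dy^2}{H(y)}+d\Omega_2^2\right)\right],\qquad r=c\omega,\quad h=\omega^2H .$$
Primes denote $y$ derivatives, and integrals without limits run over $0<y<1$. Put
$$\epsilon=\frac1\gamma=\frac{\alpha}{c^2},\qquad \psi=2-H'',\qquad \Theta=\omega^2-\frac{2\epsilon}{3}\psi .$$
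The field equations, eqs. (26)–(28) of [7], can be written as
$$6(H\omega')'=\psi\omega, \tag{2.1}$$
$$\Theta''=6\omega'^2, \tag{2.2}$$
$$(H\Theta')'=2\Theta+\frac\epsilon3\psi^2-\frac{2Q^2}{c^2}. \tag{2.3}$$

By a *black hole* we mean a smooth solution on $0<y<1$, with $H>0$ and $\omega>0$, that satisfies two conditions.

* **Asymptotic flatness.** The functions $\varphi=y\omega$ and $U=H/y^2$ extend smoothly to $y=0$, where both equal $1$. This holds when $h$ and $f$ are smooth in $1/r$ at infinity, which allows the usual Yukawa tails.
* **Horizon.** The functions $\omega$ and $\psi$ extend continuously to $y=1$, with $\omega(1)>0$ and $H(1)=0$. Since $C^2=\psi^2/(3r^4)$, this asks for finite area and Weyl curvature. Degenerate and non-analytic horizons are allowed.

With $T$ the temperature, we write
$$\tau=-H'(1)=4\pi Tc\ge0,\qquad \sigma=1-\tau .$$

At infinity, (2.2) reads $(1/\omega)''=-\epsilon\psi''/(3\omega^3)=O(y^3)$. Hence $\varphi=1+O(y^4)$, the mass is $M=-cU'(0)/2$, and $\vartheta=\Theta-y^{-2}$ is smooth at $y=0$.

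At the horizon, (2.1) shows that $H\omega'$ has a limit. The limit is zero, since otherwise $\omega$ would be unbounded. By (2.2), $\Theta$ is convex, and it is continuous at $y=1$. Therefore $(1-y)\Theta'\to0$, and $(1-y)\omega'^2$ is integrable there. These facts justify all the integrations by parts below.

### 2.2 Comparison identities

The RN metric has $\omega=1/y$ and
$$H_\sigma=y^2U_\sigma=\tau H_0+\sigma H_1,\qquad U_\sigma=(1-y)(1-\sigma y).$$
Here $H_0=y^2(1-y)$ is Schwarzschild and $H_1=y^2(1-y)^2$ is extremal RN. For every $\sigma\le1$ the pair $(H_\sigma,1/y)$ solves (2.1). It solves (2.2) only for $\sigma=0$.

Call $H\in C^2[0,1]$ a *profile* if $H=O(y^2)$ and $H(1)=0$. Every profile can be written as
$$H=(1-\sigma)H_0+K,$$
where $K$ and $K'$ vanish at both ends. We regard $K$ as an element of the Sobolev space $H^2_0(0,1)$, with
$$\langle K,\tilde K\rangle=\frac1{12}\int K''\tilde K'',\qquad \rho^2:=\|H_1\|^2=\frac1{15}.$$
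Note that $\psi=2\sigma+6\tau y-K''$, and that $K''$ is orthogonal to affine functions.

Call $w$ a *test function* if it is smooth on $(0,1)$ and continuous at $y=1$, if $yw=1+O(y^4)$ is smooth at $y=0$, and if $(1-y)w'^2$ is integrable at $y=1$. The function $\omega$ of any black hole is a test function. Up to boundary terms and normalization, the Einstein part of the reduced action is
$$\Lambda(H,w)=-\frac14\int\Big[6H\,(w'^2-y^{-4})+(2-H'')(w^2-y^{-2})\Big].$$

We first vary $w$. If $(H,\omega)$ solves (2.1), Jacobi's classical substitution gives
$$6Hw'^2+\psi w^2=6H\omega^2\big((w/\omega)'\big)^2+6\big(H\omega'w^2/\omega\big)' .$$
Subtract the same identity for $w=\omega$ and integrate. The boundary terms vanish, so for a black hole or an RN pair
$$\Lambda(H,\omega)-\Lambda(H,w)=\frac32\int H\omega^2\big((w/\omega)'\big)^2\ge0 . \tag{2.4}$$
Since $\Lambda(H,1/y)=0$, two special cases are
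$$E:=\Lambda(H,\omega)=\frac32\int U\frac{\varphi'^2}{\varphi^2}\ge0,\qquad \Lambda(H_\sigma,w)=-\frac32\int U_\sigma\big((yw)'\big)^2. \tag{2.5}$$

We next vary $H$. Let $(H,\omega)$ be a black hole, let $\tilde H$ be any profile, and put $k=\tilde H-H$. Equation (2.2) says $\vartheta''=6(\omega'^2-y^{-4})$, so
$$\Lambda(\tilde H,\omega)-E=-\frac14\int(k\vartheta''-k''\vartheta)+\frac\epsilon6\int k''\psi .$$
The first term equals $k'(1)\vartheta(1)/4$, and $\int k''=\int yk''=k'(1)=\tilde\sigma-\sigma$. Thus
$$\Lambda(\tilde H,\omega)=\ell(\tilde\sigma,\tilde K):=E+\lambda(\tilde\sigma-\sigma)-2\epsilon\langle K,\tilde K-K\rangle, \tag{2.6}$$
where $\lambda=\vartheta(1)/4+\epsilon(1+2\tau)/3$. Combining (2.4)–(2.6) gives the following lemma.

**Lemma 1.** *The affine function $\ell$ of a black hole satisfies*
$$\ell(\tilde\sigma,\tilde\sigma H_1)=-\frac32\int U_{\tilde\sigma}\,\varphi'^2\le0\qquad\text{for all }\tilde\sigma\le1 . \tag{2.7}$$
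*If $(\tilde\sigma,\tilde K,\tilde E)$ belong to any other black hole, of any charge, then*
$$\ell(\tilde\sigma,\tilde K)\le\tilde E, \tag{2.8}$$
*with equality only if $\tilde\omega=\omega$.*

### 2.3 Mass and charge

**Lemma 2.** *Every black hole satisfies*
$$\frac Mc=\frac{1+\sigma}{2}+2E, \tag{2.9}$$
$$\frac{Q^2}{2\alpha}=q:=\frac{\sigma\gamma}2-\frac{1-\tau^2}{3}+\gamma E-\|K\|^2-\tau\gamma\lambda . \tag{2.10}$$

*Proof.* Equation (2.1) is equivalent to
$$6(U\varphi')'=V\varphi,\qquad V=\Big(\frac{2(U-1)}{y}-U'\Big)' .$$
Direct integration gives $\int V=2M/c-1-\sigma$. On the other hand $V=6(U\varphi'/\varphi)'+6U\varphi'^2/\varphi^2$, so $\int V=4E$. This proves (2.9).

Integrate (2.3) from $y$ to $1$ and let $y\to0$. The poles $2/y$ cancel, leaving
$$\frac{Q^2}{c^2}=\frac{2M}{c}-1+\int(\omega^2-y^{-2})-\frac{2\epsilon}3\int\psi+\frac\epsilon6\int\psi^2 .$$
Equation (2.6) with $\tilde H=0$ gives $\int(\omega^2-y^{-2})=-2E-2\tau\lambda-4\epsilon\|K\|^2$. Also $\int\psi=2+\tau$ and $\int\psi^2=4(1+\tau+\tau^2)+12\|K\|^2$. Substituting these and (2.9) gives (2.10). ∎

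## 3 Classification of black holes in Einstein-Weyl-Maxwell theory

From now on $Q\neq0$.

### 3.1 The two classes

**Theorem 1.** *A charged black hole has $\tau\ne1$ and $E>0$. Moreover,*
$$\gamma\ge\frac{Q^2}{\alpha(1-\tau)}+\frac{9+11\tau}{15}\qquad\text{if }\tau<1, \tag{3.1}$$
$$\gamma\le\tau+\frac35-\frac{Q^2}{\alpha(\tau-1)}\qquad\text{if }\tau>1. \tag{3.2}$$
*In the second case $(4\pi T)^2>5/(8\alpha)$.*

*Proof.* If $\sigma=0$, then (2.7) with $\tilde\sigma=0$ gives $E+2\epsilon\|K\|^2\le0$, so $E=0$. If $E=0$, then $\varphi=1$, equation (2.1) gives $H=H_\sigma$, and (2.2) gives $\sigma=0$. The solution is then Schwarzschild and $Q=0$. This proves the first claim.

We may now define
$$n=\frac K\sigma,\quad N=\|n\|,\quad p=\langle n,H_1\rangle\le N\rho,\quad e=\frac{\gamma E}{\sigma^2},\quad \mu=\frac{\gamma\lambda}{\sigma}.$$
With $z=\tilde\sigma/\sigma$, the inequality in (2.7) becomes
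$$e+2N^2-\mu+z(\mu-2p)\le0\qquad\text{whenever }z\sigma\le1 .$$
The choices $z=0$ and $z=1$ give $e+2N^2\le\mu$ and $e+2N^2\le2p$. Since $e\ge0$,
$$N\le\rho,\qquad p\le\frac1{15},\qquad 0\le e\le\frac1{30},\qquad \mu\ge e+2N^2 . \tag{3.3}$$
For $\sigma>0$ we may also take $z=1/\sigma$, and for $\sigma<0$ we may let $z\to+\infty$. This gives
$$\tau\mu\le2p-\sigma(e+2N^2)\quad(\sigma>0),\qquad \mu\le2p\le\frac2{15}\quad(\sigma<0). \tag{3.4}$$
In these variables (2.10) reads
$$\gamma=\frac{Q^2}{\alpha\sigma}+\frac23(1+\tau)+2\sigma(N^2-e)+2\tau\mu . \tag{3.5}$$
For $\sigma>0$ the last two terms sum to at least $-\sigma/15$, which gives (3.1). For $\sigma<0$ they sum to at most $(\tau-1)/15+4\tau/15$, which gives (3.2). In that case $\alpha(4\pi T)^2=\tau^2/\gamma>\tau^2/(\tau+3/5)>5/8$. ∎

We call a black hole *RN-like* if $\tau<1$ and *non-RN* if $\tau>1$. No continuous family of charged solutions joins the two classes. The names agree with [8]: a branch that reaches $T\to0$ must have $\tau<1$, and by (2.9) a branch that reaches negative mass must have $\tau>1$.

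Theorem 1 also accounts for the way the branches share the Schwarzschild line in [8]. By (3.3), $H\to H_0$ as $\tau\to1$. RN-like solutions can approach only Schwarzschild black holes with $r_0^2\ge4\alpha/3$, and non-RN solutions only those with $r_0^2\le8\alpha/5$. The numerical crossing point, $r_0^2\approx1.535\,\alpha$ [2], lies between these values.

### 3.2 Uniqueness

Define
$$\Delta=\frac1{4\pi T}-\frac Q\Phi=\frac{c\,\sigma}{\tau},$$
with $\Delta=\infty$ at $T=0$. It is positive for RN-like black holes and negative for non-RN ones.

**Theorem 2.** *Two black holes with the same $Q\ne0$ and the same $\Delta$ coincide.*

At fixed charge, each class is therefore labelled one-to-one by points of a half-line. No branch can cross another or bifurcate from it. We prove the theorem here for $T>0$, and for $T=0$ in Section 5.2.

*Proof for $T>0$.* Let the black holes be $a$ and $b$, with $\sigma_a\le\sigma_b$. These two numbers have the same sign, and both solutions lie on the curve
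$$\gamma(\sigma)=\frac{\Delta^2}{\alpha}\,\frac{\tau^2}{\sigma^2},\qquad \frac{d\gamma}{d\sigma}=-\frac{2\gamma}{\sigma\tau}. \tag{3.6}$$
If $\sigma_a=\sigma_b$, then $\epsilon_a=\epsilon_b$. Adding (2.8) to the inequality with $a$ and $b$ exchanged gives $\|K_a-K_b\|^2\le0$. Both inequalities are then equalities, so the solutions coincide. We now assume $\sigma_a<\sigma_b$ and show that $q_b<q_a$, which contradicts the equality of the charges.

*Step 1: interpolation.* Using a standard device of convex analysis, set
$$\mathcal E(\sigma,K)=\max\{0,\ \ell_a(\sigma,K),\ \ell_b(\sigma,K)\}.$$
This function is continuous and convex. By Lemma 1 it vanishes at $(\tilde\sigma,\tilde\sigma H_1)$ for $\tilde\sigma\le1$, and it equals $E_a$ and $E_b$ at the two black holes.

Call $(\sigma,K,E,\lambda)$ a *state* if $E=\mathcal E(\sigma,K)$ and the affine function $\ell$ in (2.6), with $\epsilon=1/\gamma(\sigma)$, lies below $\mathcal E$. Both black holes are states.

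A state also exists at every $\sigma\in(\sigma_a,\sigma_b)$. Fix $\epsilon=1/\gamma(\sigma)$ and consider
$$v(\tilde\sigma)=\min_{\tilde K}\big[\mathcal E(\tilde\sigma,\tilde K)+\epsilon\|\tilde K\|^2\big].$$
The minimum is attained by convexity and coercivity, and $v$ is finite and convex. Let $K$ be the minimizer at $\sigma$, and let $\lambda$ be a subgradient of $v$ there. Then $(\lambda,0)$ is a subgradient of $\mathcal E+\epsilon\|\cdot\|^2$ at $(\sigma,K)$. Hence $(\lambda,-2\epsilon K)$ is a subgradient of $\mathcal E$, as required.

States need not solve any field equation. They do satisfy (3.3) and (3.4), whose proofs used only $E\ge0$ and the inequality in (2.7). We define $q$ for a state by the expression in (2.10).

*Step 2: neighbouring states.* Take states $1$ and $2$ with $\sigma_2>\sigma_1$, and write $\delta X=X_2-X_1$. The defining inequalities give
$$\lambda_1\delta\sigma-\frac2{\gamma_1}\langle K_1,\delta K\rangle\le\delta E\le\lambda_2\delta\sigma-\frac2{\gamma_2}\langle K_2,\delta K\rangle . \tag{3.7}$$
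Multiply these by $\tau_1\gamma_1$ and $\tau_2\gamma_2$ respectively and combine them. Using $\delta\tau=-\delta\sigma$,
$$\delta\sigma\,\delta(\tau\gamma\lambda)\ge\delta(\tau\gamma)\,\delta E+(\tau_1+\tau_2)\|\delta K\|^2-\delta\sigma\,\delta\big(\|K\|^2\big).$$
When this is inserted in (2.10), the terms $\delta(\|K\|^2)$ cancel:
$$\delta\sigma\,\delta q\le\delta\sigma\,\delta\Big[\frac{\sigma\gamma}2-\frac{1-\tau^2}3\Big]+E_1\,\delta\sigma\,\delta\gamma+\Gamma\,\delta E-(\tau_1+\tau_2)\|\delta K\|^2 .$$
Here, by (3.6),
$$\Gamma=\gamma_2\,\delta\sigma-\delta(\tau\gamma)=\frac{2\gamma(1+\sigma)}{\sigma}\,\delta\sigma+O(\delta\sigma^2).$$
Apply (3.7) with $i=2$ if $\Gamma\ge0$, and with $i=1$ otherwise. Maximizing the resulting quadratic in $\|\delta K\|$ gives
$$\Gamma\,\delta E-(\tau_1+\tau_2)\|\delta K\|^2\le\Gamma\lambda_i\,\delta\sigma+\frac{\Gamma^2\|K_i\|^2}{\gamma_i^2(\tau_1+\tau_2)} .$$
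Consequently
$$\frac\tau2\,\frac{\delta q}{\delta\sigma}\le\mathcal R+O(\delta\sigma),\qquad
\mathcal R=-\frac{\gamma(1+\sigma)}4-\frac{\tau^2}3-\sigma e_1+\tau(1+\sigma)\mu_i+(1+\sigma)^2N_i^2, \tag{3.8}$$
where we take $\sigma=\sigma_i$. The error is uniform on $[\sigma_a,\sigma_b]$, because $\sigma$ and $\tau$ stay away from zero and $e,N,\mu$ are bounded by (3.3) and (3.4).

*Step 3: the sign of $\mathcal R$.* Suppose first that $\sigma>0$. Then $\gamma$ decreases with $\sigma$, so $\gamma\ge\gamma_b>3/5$ on the whole interval by (3.1). By (3.3) and (3.4),
$$\tau\mu+(1+\sigma)N^2\le2p+\tau N^2\le\frac{2+\tau}{15}.$$
Therefore
$$\mathcal R\le-\frac{3(2-\tau)}{20}-\frac{\tau^2}3+\frac{4-\tau^2}{15}=-\frac1{30}+\frac{3\tau}{20}-\frac{2\tau^2}5<-\frac1{60}.$$

Suppose next that $\sigma=-u<0$. Then $\gamma$ increases with $\sigma$, so (3.2) gives $\gamma\le\gamma_b<\tau_b+3/5\le u+8/5$ on the whole interval. We have
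$$\mathcal R=\frac{\gamma(u-1)}4-\frac{(1+u)^2}3+ue_1+(1-u^2)\mu_i+(1-u)^2N_i^2 .$$
For $u\le1$ this is at most $-\frac13+\frac1{30}+\frac2{15}+\frac1{15}=-\frac1{10}$. For $u\ge1$ we drop the $\mu_i$ term and find
$$\mathcal R\le\frac{(u+8/5)(u-1)}4-\frac{(1+u)^2}3+\frac u{30}+\frac{(u-1)^2}{15}=-\frac{u^2+37u+40}{60}.$$

In all cases $\mathcal R<-1/60$. Choose a sufficiently fine partition of $[\sigma_a,\sigma_b]$, with a state at each point and the two black holes at the ends. By (3.8), $q$ decreases at every step. Hence $q_b<q_a$. ∎

## 4 The relation with the RN black hole

We now compare an RN-like black hole with the RN metric that has the same $c$ and $\tau$. By (3.1), $\epsilon<5/3$ and $\epsilon<\alpha/Q^2$.

**Theorem 3.** *Let $\kappa=36/35-4\sigma/5$. Every RN-like black hole satisfies*
$$e+N^2\ge\frac1{15(1+\kappa\epsilon)} . \tag{4.1}$$
*Consequently, at all temperatures,*
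$$\int(H''-H_\sigma'')^2<\frac\alpha{Q^2},\qquad \int U_\sigma\,\varphi'^2<\frac{\alpha^2}{20\,Q^4}. \tag{4.2}$$

Since $U_\sigma\ge(1-y)^2$, it follows that $H-H_\sigma\to0$ in $C^1[0,1]$ as $Q^2/\alpha\to\infty$. Likewise $\varphi\to1$ uniformly on compact subsets of $[0,1)$.

*Proof.* We apply (2.4) to a suitable test function. For $0<b<1$, let $\chi$ solve $\chi''=20b\chi^3$ with $\chi(0)=0$ and $\chi'(0)=1$. Put $w=1/\chi$. Then
$$w'^2=w^4+10b,\qquad w''=2w^3,\qquad w=\frac1y-by^3+O(y^7).$$
Since $\chi\ge y$, the function $\eta=1/y-w$ is non-negative, and $0\le\eta''=2(y^{-3}-w^3)\le6\eta/y^2$. Thus $\eta$ is non-decreasing. Also
$$\big(y^6(\eta/y^3)'\big)'=y^3\eta''-6y\eta\le0,$$
so $\eta/y^3$ is non-increasing, with initial value $b$. It follows that $w\ge1/y-by^3>0$, so $w$ exists on all of $(0,1]$. It also follows that $0\le-(yw)'=(y\eta)'\le4by^3$. By (2.5),
$$\Lambda(H_\sigma,w)\ge-24b^2\int U_\sigma\,y^6=-b^2\Big(\frac37-\frac\sigma3\Big).$$

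The difference $k=H-H_\sigma=\sigma(n-H_1)$ vanishes with its derivative at both ends. We have $6w'^2-(w^2)''=40b$ and $\langle k,H_1\rangle=2\int k$. Hence
$$\Lambda(H,w)-\Lambda(H_\sigma,w)=-10b\int k=5b\sigma\Big(\frac1{15}-p\Big).$$
Take $b=2\epsilon\sigma s/5$ with $0<s\le1$, so that $b<2/3$. The inequality $E\ge\Lambda(H,w)$ then gives
$$e\ge2s\Big(\frac1{15}-p\Big)-\frac{\kappa\epsilon s^2}{15}.$$
Add $N^2\ge2sp-s^2/15$, which is the statement $\|n-sH_1\|^2\ge0$. The choice $s=1/(1+\kappa\epsilon)$ gives (4.1).

Finally, the equality in (2.7) at $\tilde\sigma=\sigma$ can be written as
$$\frac32\int U_\sigma\varphi'^2+\epsilon\sigma^2\|n-H_1\|^2=\epsilon\sigma^2\Big(\frac1{15}-e-N^2\Big).$$
By (4.1), the right side is at most $\kappa\epsilon^2/15\le12\epsilon^2/175$. Since $\int(H''-H_\sigma'')^2=12\sigma^2\|n-H_1\|^2$, both bounds in (4.2) follow. ∎

## 5 The charge-to-mass ratio

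### 5.1 The mass formula

In Einstein-Maxwell theory the RN black hole obeys $M^2=Q^2+(2\pi Tc^2)^2$. The Weyl-squared term changes this relation by an amount that we can bound from both sides.

**Theorem 4.** *For every $\alpha>0$, every RN-like black hole satisfies*
$$M^2=Q^2+\Big(\frac{2\pi TQ^2}{\Phi^2}\Big)^2+\nu\,\alpha\,(1-\tau^2),\qquad \frac23<\nu<\frac45 . \tag{5.1}$$
*Its mass is positive, and*
$$M^2>Q^2+\frac\alpha3 . \tag{5.2}$$
*For an extremal black hole, and for every limiting value of $M$ as $\tau\to0$ at fixed $Q$,*
$$\frac{4\alpha}5-\frac{16\,\alpha^2}{15\,(35Q^2+29\alpha)}\ \le\ M^2-Q^2\ \le\ \frac{4\alpha}5 . \tag{5.3}$$

*Proof.* Positivity follows from (2.9). Square (2.9) and subtract the value of $Q^2$ given by (3.5). This yields the equation in (5.1), with
$$\nu=\frac23+\frac{Z}{1+\tau},\qquad Z=2\sigma^2e+2\sigma N^2+2\tau\mu+4\epsilon\sigma^3e^2 .$$

For the lower bound we use $\mu\ge e+2N^2$ and $\sigma^2+\tau\ge\sigma$. Together with (4.1) they give
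$$Z\ge2\sigma(e+N^2)\ge\frac{2\sigma}{15(1+\kappa\epsilon)}>0 . \tag{5.4}$$

For the upper bound put $D=\|H_1-n\|$, so that $2p-N^2=\frac1{15}-D^2$. We have
$$0<e\le2p-2N^2=2\langle n,H_1-n\rangle\le2\rho D .$$
Hence $D>0$, and $\epsilon<5/3$ gives $4\epsilon e^2<\frac{16}9D^2$. Using (3.4) to bound $\tau\mu$,
$$Z\le4\tau p+2\sigma(2p-N^2)+4\epsilon\sigma e^2<\frac{4\tau}{15}+\frac{2\sigma}{15}-\frac29\sigma D^2<\frac2{15}(1+\tau).$$
This proves (5.1).

The temperature term in (5.1) equals $\alpha\gamma\tau^2/4$. By (3.1),
$$\frac{M^2-Q^2}{\alpha}>\frac{\tau^2(9+11\tau)}{60}+\frac23(1-\tau^2)=\frac{40-31\tau^2+11\tau^3}{60}.$$
The right side decreases on $[0,1]$ and equals $1/3$ at $\tau=1$. This proves (5.2).

As $\tau\to0$ at fixed $Q$, equations (3.3)–(3.5) keep $\gamma$ bounded, so the temperature term vanishes. Also $\kappa\to8/35$, and $\gamma\ge Q^2/\alpha+3/5$ by (3.1). Inserting these in (5.4) gives the left inequality of (5.3). The right one follows from $\nu<4/5$. ∎

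The left side of (5.3) is at least $332\alpha/435$. Thus at extremality
$$\frac{|Q|}{\sqrt{Q^2+0.8\,\alpha}}\ \le\ \frac{|Q|}{M}\ <\ \frac{|Q|}{\sqrt{Q^2+0.763\,\alpha}} . \tag{5.5}$$

At large charge both sides of (5.3) tend to $4\alpha/5$, so this constant is the exact asymptotic value. It reproduces the first-order result $|Q|/M\approx1-2\alpha/(5Q^2)$ of Kats, Motl and Padi [9], in the normalization of [8]. Our upper bound rests on comparison with the RN metric. It is a finite-coupling counterpart of the familiar rule that first-order corrections are found by evaluating the action on the uncorrected solution [12].

The bounds remain narrow where the expansion fails. For the example $\alpha=Q=1/2$ of [8], equation (5.3) gives
$$0.620<Q/M<0.626,$$
whereas the first-order formula gives $0.2$. At small charge the extremal mass stays above $0.873\sqrt\alpha$, and $|Q|/M$ is proportional to $|Q|$ within the limits (5.5). This is consistent with the numerical observation that the cold neutral solutions keep a finite mass as their horizon shrinks [13].

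### 5.2 Extremal black holes

**Theorem 5.** *There is at most one extremal black hole for each $Q\ne0$. Among extremal black holes, both $M^2-Q^2$ and $|Q|/M$ increase strictly with $|Q|$.*

*Proof.* At $\tau=0$, Lemma 2 gives
$$M^2=AB,\qquad c^2=\frac BA,\qquad A=1+2E>1,\qquad B=Q^2+\frac{2\alpha}3+2\alpha N^2 .$$
Take a second extremal black hole, with data $\tilde Q,\tilde M,\tilde K,\tilde A$. Define $\hat B=Q^2+2\alpha/3+2\alpha\|\tilde K\|^2$, using the charge of the first one. Put
$$X=\frac{4\epsilon}{A}\langle K,\tilde K-K\rangle,\qquad Y=\frac{2\epsilon}A\|\tilde K-K\|^2 .$$
Then $\hat B/B=1+X+Y$, and (2.8) gives $\tilde A/A\ge1-X$.

The Cauchy-Schwarz inequality gives $X^2\le8\epsilon N^2Y$. Since $N\le\rho$ and $\|\tilde K\|\le\rho$, it also gives $X\le4\epsilon N(\rho-N)$. Thus
$$X+8\epsilon N^2\le4\epsilon N(\rho+N)\le\frac{8\epsilon}{15}<\frac89,$$
and
$$\frac{\tilde A\hat B}{AB}\ge(1-X)(1+X+Y)\ge1+Y(1-X-8\epsilon N^2)\ge1+\frac Y9 .$$
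In other words,
$$M^2\le\tilde M^2+\tilde A\,(Q^2-\tilde Q^2), \tag{5.6}$$
with equality only if $\tilde K=K$.

If $Q=\tilde Q$, exchanging the two solutions shows that equality holds, so $K=\tilde K$. Applying (2.8) in both directions gives $E=\tilde E$ and $\omega=\tilde\omega$. Then $c=\tilde c$, and the solutions coincide. This also completes the proof of Theorem 2.

For $Q^2<\tilde Q^2$, (5.6) and $\tilde A>1$ give $M^2-Q^2<\tilde M^2-\tilde Q^2$. For $Q^2>\tilde Q^2$, (5.6) and $\tilde A<\tilde M^2/\tilde Q^2$ give $M^2/Q^2<\tilde M^2/\tilde Q^2$. ∎

The Weak Gravity Conjecture [14] asks that extremal black holes be able to decay. Suppose an extremal black hole of charge $Q$ were to split into $j\ge2$ widely separated RN-like black holes, of any temperatures, with charges $Q_i$ summing to $Q$. By (5.2), the triangle inequality and (5.3),
$$\sum_iM_i>\sum_i\sqrt{Q_i^2+\frac\alpha3}\ \ge\ \sqrt{Q^2+\frac{j^2\alpha}3}\ >\ \sqrt{Q^2+\frac{4\alpha}5}\ \ge\ M .$$
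Energy conservation therefore forbids the process at every charge and coupling. The restriction to RN-like products is needed, since the non-RN branch is found numerically to reach negative mass [7,8].

## 6 Summary and discussion

We have shown that the static, spherically symmetric charged black holes of Einstein-Weyl-Maxwell theory fall into two disjoint classes, and that each solution is determined by $Q$ and $\Delta$. Non-RN black holes have a minimum temperature. RN-like black holes converge to RN at large charge, at the rate (4.2).

The inequality $|Q|/M<1$, found numerically near extremality in [8], holds on the entire RN-like branch in the stronger form $M^2>Q^2+\alpha/3$. In the extremal limit the ratio is confined to the window (5.5). That window closes on zero as $Q\to0$, so an extremal family extending to small charge admits no positive, charge-independent lower bound on $|Q|/M$.

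Some questions are not settled here. We have not shown which values of $\Delta$ are realized, and we make no claim about dynamical stability. The constant $1/3$ in (5.2) is probably not optimal. The neutral crossing point has $M^2\approx0.384\,\alpha$, and it is natural to conjecture that this is the sharp value.
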